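\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title[Rank-2 bundles on generic Hopf manifolds]
{A short classification of stable rank-2 bundles on generic Hopf manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Moraru's classification of stable rank-2 vector
bundles on generic Hopf manifolds of dimension at least three, and correct
its statement. Stable bundles exist only in dimension three, where they are
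singled out by three triangle inequalities. The proof rests on the fact
that the wedge product of two generalised eigensections of the contraction
is a monomial or zero. We also correct the stability criterion for
filtrable bundles on generic Hopf surfaces.
\end{abstract}

\maketitle

\section{Introduction}
This paper is about rank-2 holomorphic vector bundles on generic Hopf
manifolds. Such a manifold is obtained from $\C^n\setminus\{0\}$ by dividing
out a diagonal contraction whose eigenvalues $\mu_1,\dots,\mu_n$ are
multiplicatively independent. It is compact and non-K\"ahler, and every
non-zero section of a line bundle on it is given by a single monomial.

Bundles that become trivial on $\C^n\setminus\{0\}$ were studied by Mall
\cite{Ma2}. For $n\geq3$, Moraru listed all rank-2 bundles and gave a
criterion for their stability \cite[Proposition 4.5 and Theorem 4.11]{Mo}.
Her proof starts from Verbitsky's filtrability theorem \cite{V}, which uses
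the Kobayashi--Hitchin correspondence and the Bando--Siu extension theorem.
It continues with a list of the possible codimension 2 zero schemes of
sections, and a case-by-case computation of extension groups. Ornea and
Verbitsky \cite{OV2} have recently proved filtrability, in much greater
generality, without gauge theory: they extend the pullback of the bundle
across the origin, prove a GAGA theorem, and descend to a projective
orbivariety. This replaces the first step of Moraru's proof and leaves the
others as they are.

We keep only the extension across the origin. By the Riesz theory of compact
operators, the pullback is then spanned by generalised eigensections of the
contraction. The non-zero wedge products of these sections are monomials,
and two or three well-chosen sections generate all the others. Both the
bundle and its stability can be read off from them. The argument needs no
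filtrability or algebraisation theorem, no list of subschemes and no
computation of cohomology, and it treats all $n\geq3$ at once.

The outcome is that a rank-2 bundle is either an extension of line bundles,
and then is not stable, or $n=3$ and it is a twist of the cokernel of
$(z_1^{k_1},z_2^{k_2},z_3^{k_3})$. This cokernel is stable exactly when the
numbers $-k_i\ln|\mu_i|$ satisfy the strict triangle inequalities. This is
Moraru's theorem with two corrections, without which it is false. Her
inequality is one of the three triangle inequalities, so it has to be
applied to the right presentation of the bundle; and her existence statement
holds for $n=3$ but fails for $n\geq4$ (see Remark \ref{corrections}).

Several of the ideas come from earlier work. The use of Siu's extension
theorem is as in \cite{OV1,OV2}. Fredholm and Riesz theory were applied to
contractions by Mall \cite{Ma3} and by Ornea and Verbitsky (see \cite{OV1}),
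and Madera \cite{Md} applies the Riesz decomposition to sections of bundles
with trivial pullback. The answer is parallel to the one for
torus-equivariant rank-2 bundles on $\mathbb{P}^{n-1}$, which guided our
argument. On $\mathbb{P}^2$ these are Kaneyama's cokernels \cite{Ka}, whose
stability is governed by triangle inequalities \cite{Kl}. In higher
dimensions they split, by a theorem of Bertin and Elencwajg \cite{BE} of
which Stapleton \cite{St} has given a short proof. None of these toric
results is used below.

Section two fixes conventions. Section three deals briefly with Moraru's
companion criterion on surfaces \cite[Theorem 3.6]{Mo}, which also needs a
correction; there we follow her method. The new proof occupies section four,
which does not depend on section three.

\section{Preliminaries}

\subsection{Notation}
Let $n\geq2$ and $0<|\mu_i|<1$ for $i=1,\dots,n$.
\begin{itemize}
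\item $\mu z:=(\mu_1z_1,\dots,\mu_nz_n)$ and $\C^n_\ast:=\C^n\setminus\{0\}$.
The Hopf manifold is $X:=\C^n_\ast/\langle\mu\rangle$, with projection
$p:\C^n_\ast\to X$.
\item $\mu^m:=\mu_1^{m_1}\cdots\mu_n^{m_n}$ for $m\in\Z^n$. We always assume
that $X$ is {\em generic}, which means that the numbers $\mu^m$ are pairwise
distinct.
\item A {\em monomial} is a function $cz^m$ with $c\in\C^\ast$ and
$m\in\N^n$, where $0\in\N$. Its {\em weight} is $\mu^m$.
\item $H_i\subset X$ is the hypersurface $z_i=0$, and $I_{k_ik_j}\subset\cO_X$
is the ideal sheaf defined by $z_i^{k_i}$ and $z_j^{k_j}$.
\end{itemize}

\subsection{Line bundles}
For $a\in\C^\ast$, let $L_a$ be the quotient of $\C^n_\ast\times\C$ by
$(z,t)\mapsto(\mu z,at)$. The map $a\mapsto L_a$ is an isomorphism from
$\C^\ast$ to $\mathrm{Pic}(X)$ \cite{Ma1}. By Hartogs' theorem, sections of
$L_a$ are entire functions with $f(\mu z)=af(z)$, so the non-zero ones are
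the monomials of weight $a$. In particular, $\cO_X(H_i)=L_{\mu_i}$. We call
$L_a\otimes E$ a {\em twist} of $E$. Every rank-2 bundle has a twist with
trivial determinant, because square roots exist in $\C^\ast$.

\subsection{Degree and stability}
Up to a positive factor, the degree defined by a Gauduchon metric is
$\deg L_a=-\ln|a|$; we use this normalisation, as in \cite{Mo}, and put
$\deg E=\deg\det E$. A rank-2 bundle $E$ is {\em stable} if all its rank-1
coherent subsheaves have degree less than $\frac12\deg E$. The double dual of
such a subsheaf is a line bundle of the same degree. Hence $E$ is stable if
and only if
\[ \deg L_c<\tfrac12\deg E\quad\text{whenever}\quad\Hom(L_c,E)\neq0. \]
Twisting does not affect stability.

\section{Holomorphic vector bundles on Hopf surfaces}

Let $n=2$. Then $H_1$ and $H_2$ are disjoint elliptic curves, on which every
$L_c$ has degree zero. We use Mall's computation \cite{Ma1}: $h^1(X,L_c)=1$
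if $c=\mu^m$ with $m_1,m_2\geq0$ or with $m_1,m_2<0$, and $h^1(X,L_c)=0$
otherwise; moreover, $h^2(X,L_c)=0$ unless $c=\mu^m$ with $m_1,m_2<0$.

A rank-2 bundle $E$ {\em jumps} on $H_i$ if $E|_{H_i}$ has a quotient line
bundle $\lambda$ of negative degree. The kernel of $E\to\lambda$ is then a
bundle with determinant $\det E\otimes L_{\mu_i}^{-1}$, called the allowable
elementary modification of $E$ \cite{F}. The {\em length} $l_i\geq0$ is the
number of such modifications needed to remove the jump on $H_i$. (This
labelling of the lengths is the one that matches the formulas of \cite{Mo}.)

\begin{theorem}\label{surfaces}
Let $E$ be a rank-2 bundle on a generic Hopf surface, with determinant
$L_\delta$ and jumps of lengths $l_1,l_2$, and put
$\nu=\mu_1^{l_1}\mu_2^{l_2}$. Suppose that $\sigma:L_a\to E$ is a non-zero
map, with $\deg L_a$ as large as possible. Then $E$ is stable if and only if
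$|a|^2>|\delta|$. If $\sigma$ has no zero outside $H_1\cup H_2$, then
$|a|^2\leq|\delta\nu^{-1}|$, and $E$ is stable if and only if
\begin{equation}\label{annulus}
|\delta|<|a|^2<|\delta\nu^{-2}|.
\end{equation}
\end{theorem}
\begin{proof}
The first assertion is the definition of stability. Assume that $\sigma$ has
no zero outside $H_1\cup H_2$, and let $\bar E\subset E$ be obtained by
removing the jumps. At each step $\Hom(L_a,\lambda)=0$, so $\sigma$ factors
through $\bar E$. By maximality, $L_a\to\bar E$ is not identically zero on
$H_i$. It therefore has no zero on $H_i$, since $\bar E|_{H_i}$ is semistable
of degree zero. We obtain
\[ 0\to L_a\to\bar E\to L_b\to0,\qquad ab=\delta\nu^{-1}. \]
Suppose that $|a|>|b|$. By maximality the sequence does not split, so
$b=a\mu^m$ with $m_1,m_2>0$ and $h^1(X,L_{a/b})=1$. The Koszul complex of
$z_1^{m_1},z_2^{m_2}$ is also a non-split extension of $L_b$ by $L_a$. Thus
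$\bar E\cong L_{a\mu_1^{m_1}}\oplus L_{a\mu_2^{m_2}}$, contradicting
maximality. This proves $|a|^2\leq|\delta\nu^{-1}|$. If $E$ is stable, it
follows that $|\nu|<1$, and then that \eqref{annulus} holds. The converse is
clear.
\end{proof}

In \cite[Theorem 3.6]{Mo} there is no hypothesis on the zeros of $\sigma$,
and stability is said to be equivalent to the following: either
\eqref{annulus} holds, or $a^2=\delta\nu^{-1}\mu^{-k}$ with
$0\neq k\in\N^2$. By Theorem \ref{surfaces}, this condition is always
sufficient, and it is necessary when the zeros lie on $H_1\cup H_2$. It is
not necessary in general.

\begin{example}
Take $x\notin H_1\cup H_2$, and $a$ such that $|a|>1$ and $a^2\neq\mu^m$ for
all $m\in\Z^2$. Since $h^2(X,L_{a^2})=0$, the Serre construction
\cite[Chapter 2]{F} gives a locally free extension
\[ 0\to L_a\to E\to L_{1/a}\otimes I_x\to0. \]
No monomial vanishes at $x$, so every map from a line bundle to $E$ factors
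through $L_a$. Hence $E$ is stable. It has no jumps, so $\delta=\nu=1$ and
neither alternative holds.
\end{example}

\section{Holomorphic vector bundles in higher dimensions}

From now on, $n\geq3$. We quote two classical results, neither of which
involves Hopf manifolds. For the first, see \cite{Tr,FG,Si} together with
\cite[Th\'eor\`eme 1]{Se}; for the second, see \cite[Chapter XI]{D}.

\begin{theorem}[Trautmann, Frisch--Guenot, Siu]\label{extension}
Let $V$ be a holomorphic vector bundle on $\C^n_\ast$, with $n\geq3$. Then the
direct image of $V$ under the inclusion $\C^n_\ast\subset\C^n$ is coherent.
\end{theorem}

\begin{theorem}[Riesz]\label{riesz}
Let $K$ be a compact operator on a complex Banach space $\mathcal{B}$, and
let $\alpha\in\C^\ast$. Then
$\mathcal{B}=\ker(K-\alpha)^N\oplus\im(K-\alpha)^N$ for all large $N$.
\end{theorem}

\subsection{Homogeneous sections}
Let $E$ be a vector bundle on $X$. The fibres of $p^\ast E$ at $z$ and
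$\mu z$ are the same space, so the formula
\[ (\gamma s)(z):=s(\mu z) \]
defines an operator on sections of $p^\ast E$. Maps $L_{1/\alpha}\to E$
correspond to global sections with $\gamma s=\alpha s$. More generally, we
call a global section $s$ {\em homogeneous of weight} $\alpha\in\C^\ast$ if
$(\gamma-\alpha)^Ns=0$ for some $N$. Note that $s$ is homogeneous of weight
$\alpha$ if and only if $z^ms$ is homogeneous of weight $\mu^m\alpha$.

\begin{lemma}\label{span}
The homogeneous sections span every fibre of $p^\ast E$.
\end{lemma}
\begin{proof}
Let $\cF$ be the direct image of $p^\ast E$ on $\C^n$, which is coherent by
Theorem \ref{extension}. The operator $\gamma$ is bijective on the stalk
$\cF_0$. It induces an automorphism of the finite-dimensional space
$Q=\cF_0/\mathfrak{m}\cF_0$, where $\mathfrak{m}$ is the maximal ideal.

Choose generators $e_1,\dots,e_r$ of $\cF_0$. On a small ball $B$ centred at
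$0$ we have $\gamma e_i=\sum_jA_{ji}e_j$, with $A$ a bounded holomorphic
matrix. On the Banach space $\mathcal{B}$ of bounded holomorphic maps
$f:B\to\C^r$, put
\[ (Kf)(z)=A(z)f(\mu z). \]
Since $\mu\bar B\subset B$, Montel's theorem shows that $K$ is compact. The
map $f\mapsto\sum f_ie_i$ intertwines $K$ with $\gamma$ and induces a
surjection $\mathcal{B}\to Q$. For each eigenvalue $\alpha$ of $\gamma$ on
$Q$, this surjection respects the decompositions of $\mathcal{B}$ and $Q$
given by Theorem \ref{riesz}, so it maps $\ker(K-\alpha)^N$ onto
$\ker(\gamma-\alpha)^N$. Thus $Q$ is spanned by finitely many sections
$s\in\cF(B)$, each satisfying an equation $(\gamma-\alpha)^Ns=0$ with
$\alpha\neq0$. By Nakayama's lemma and coherence, they generate $\cF$ near
$0$.

The equation expresses $s$ as a linear combination of
$\gamma s,\dots,\gamma^Ns$, which are defined on $\mu^{-1}B$. So $s$ extends
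to $\mu^{-1}B$, where the equation persists by analytic continuation.
Repeating this, we extend $s$ to a global homogeneous section. Finally, for
any $z\in\C^n_\ast$ and large $q$, the vectors $(\gamma^qs)(z)=s(\mu^qz)$ span
the fibre at $z$.
\end{proof}

In the next two lemmas, $E$ has rank two and a trivialisation of $\det E$ is
fixed. The wedge product of two global sections of $p^\ast E$ is then a
function on $\C^n_\ast$, and it is entire by Hartogs' theorem.

\begin{lemma}\label{monomial}
If $s$ and $t$ are homogeneous of weights $\alpha$ and $\beta$, then
$s\wedge t$ is zero or a monomial of weight $\alpha\beta$.
\end{lemma}
\begin{proof}
We have $\gamma(s\wedge t)=\gamma s\wedge\gamma t$, and a tensor product of
unipotent operators is unipotent. So some power of $\gamma-\alpha\beta$ kills
$s\wedge t=\sum c_mz^m$. Hence $c_m=0$ unless $\mu^m=\alpha\beta$, which
holds for at most one $m$.
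\end{proof}

Any three sections $s_1,s_2,s_3$ satisfy Cramer's relation
\begin{equation}\label{cramer}
f_1s_1+f_2s_2+f_3s_3=0,\qquad
(f_1,f_2,f_3):=(s_2\wedge s_3,\ s_3\wedge s_1,\ s_1\wedge s_2).
\end{equation}
The following is a monomial case of the exactness of the Koszul complex.

\begin{lemma}\label{three}
Let $s_1,s_2,s_3$ be homogeneous of weights $\alpha_1,\alpha_2,\alpha_3$, and
suppose that $f_1,f_2,f_3$ are pairwise coprime monomials. Then every
homogeneous section $w$ of weight $\omega$ has the form
$g_1s_1+g_2s_2+g_3s_3$, where $g_i$ is zero or a monomial of weight
$\omega/\alpha_i$.
\end{lemma}
\begin{proof}
Each $x_i=w\wedge s_i$ is zero or a monomial, and $\sum f_ix_i=0$ by
\eqref{cramer}. If $x_1\neq0$, then $f_1x_1$ is a constant multiple of
$f_2x_2$ or of $f_3x_3$, so $f_2$ or $f_3$ divides $x_1$. Replace $w$ by
$w-(x_1/f_2)s_3$ or by $w+(x_1/f_3)s_2$ accordingly. This preserves the
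weight and reduces us to the case $x_1=0$. Now $f_2x_2=-f_3x_3$, so $f_3$
divides $x_2$. The section $w-(x_2/f_3)s_1$ has zero wedge product with both
$s_1$ and $s_2$, and is therefore zero.
\end{proof}

\subsection{Classification}
Besides extensions of line bundles, we shall meet only the following
bundles.

\begin{example}\label{model}
Let $n=3$, and let $k=(k_1,k_2,k_3)$ be a triple of positive integers. The
vector $v=(z_1^{k_1},z_2^{k_2},z_3^{k_3})$ has no zero in $\C^3_\ast$, so it
defines a rank-2 bundle $E_k$ by
\begin{equation}\label{euler}
0\to\cO_X\stackrel{v}{\longrightarrow}
L_{\mu_1^{k_1}}\oplus L_{\mu_2^{k_2}}\oplus L_{\mu_3^{k_3}}\to E_k\to0.
\end{equation}
If $a^2\mu^k=1$, then $\det(v,\cdot,\cdot)$ trivialises the determinant of
$L_a\otimes E_k$. The three summands give eigensections $s_i$ of its
pullback, of weights $\alpha_i=(a\mu_i^{k_i})^{-1}$, for which
$f_i=z_i^{k_i}$.
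\end{example}

\begin{proposition}\label{classification}
Let $E$ be a rank-2 bundle on a generic Hopf manifold of dimension $n\geq3$.
One of the following holds.

(i) There is an exact sequence $0\to L_a\to E\to L_b\to0$ with
$\deg L_a\geq\deg L_b$. It splits unless $a=b\mu^m$ for some $m\in\N^n$.

(ii) $n=3$ and $E$ is a twist of some $E_k$.
\end{proposition}
\begin{proof}
We may assume that $\det E$ is trivial.

Suppose first that $p^\ast E$ has a global frame of homogeneous sections
$s,t$. Then $s\wedge t$ is constant, so their weights are $\alpha$ and
$\alpha^{-1}$, say with $|\alpha|\geq1$. The last non-zero term $w$ of the
sequence $(\gamma-\alpha)^qs$, $q\geq0$, satisfies $\gamma w=\alpha w$. The
weights of $w\wedge s$ and $w\wedge t$ have modulus at least one, so both
functions are constant, and they are not both zero. Thus $w$ has no zeros,
and gives the sequence in (i) with $a=\alpha^{-1}$ and $b=\alpha$. For the
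assertion on splitting, let $u$ be a constant multiple of $s$ or $t$ with
$w\wedge u=1$. Then $u$ has weight $\alpha^{-1}$ and
$w\wedge\gamma u=\alpha^{-1}$, so $\gamma u=\alpha^{-1}u+gw$ with
$g=\gamma u\wedge u$. Either $g=0$ and the sequence splits, or $g$ is a
monomial of weight $\alpha^{-2}=a/b$.

Suppose now that there is no such frame. Call a homogeneous section
{\em primitive} if it does not vanish identically on any coordinate
hyperplane. Every non-zero homogeneous section is a monomial times a
primitive one, so the primitive sections span every fibre, by Lemma
\ref{span}.

Choose primitive sections $s_2,s_3$ that span the fibre at $(1,0,\dots,0)$.
The monomial $f_1=s_2\wedge s_3$ is non-zero at this point and is not
constant, so $f_1=cz_1^{k_1}$ with $k_1>0$. Take a point $x\neq0$ of
$\{z_1=0\}$ at which neither $s_2$ nor $s_3$ vanishes. Their values at $x$
span the same line; choose a primitive $s_1$ with $s_1(x)$ outside that line.
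The monomials $f_2,f_3$ of \eqref{cramer} are then non-zero at $x$, so they do
not involve $z_1$. If some other variable $z_l$ divided both, then
\eqref{cramer} would force $s_1$ to vanish on $\{z_l=0\}$. Hence
$f_1,f_2,f_3$ are pairwise coprime, and none of them is constant.

By Lemmas \ref{span} and \ref{three}, the sections $s_1,s_2,s_3$ span every
fibre, so the $f_i$ have no common zero in $\C^n_\ast$. But they all vanish
once we set one variable from each equal to zero. Therefore $n=3$, and each
$f_i$ involves a single variable. After rescaling the $s_i$, and exchanging
$s_2$ and $s_3$ if necessary, we have $f_i=z_i^{k_i}$.

Let $\alpha_i$ be the weight of $s_i$, and put
$a=(\alpha_1\alpha_2\alpha_3)^{-1}$. Lemma \ref{monomial} gives
$\alpha_i=(a\mu_i^{k_i})^{-1}$. For $j\neq i$, no monomial has weight
$\alpha_i/\alpha_j=\mu_j^{k_j}\mu_i^{-k_i}$. So, by Lemma \ref{three},
$\gamma s_i$ is a constant multiple of $s_i$, necessarily $\alpha_is_i$. The
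$s_i$ therefore define a surjection $\bigoplus_iL_{a\mu_i^{k_i}}\to E$, and
\eqref{cramer} identifies its kernel. Thus $E\cong L_a\otimes E_k$.
\end{proof}

\subsection{Stability}
We can now prove the corrected form of \cite[Theorem 4.11]{Mo}.

\begin{theorem}\label{main}
Let $X$ be a generic Hopf manifold of dimension $n\geq3$, and let $E$ be a
rank-2 bundle on $X$.

(i) If $E$ is an extension of line bundles, which is always the case when
$n\geq4$, then $E$ is not stable.

(ii) For $n=3$, the remaining bundles are exactly the twists of the $E_k$.
If $E$ is a twist of $E_k$ and $\{i,j,l\}=\{1,2,3\}$, then some twist $E'$ of
$E$ is a non-trivial extension
\begin{equation}\label{serre}
0\to L_{\mu_l^{k_l}\mu_i^{-k_i}\mu_j^{-k_j}}\to E'\to I_{k_ik_j}\to0.
\end{equation}
Choose $l$ so that $|\mu_l^{k_l}|$ is smallest. Then $E$ is stable if and
only if
\begin{equation}\label{inequality}
|\mu_l^{k_l}|>|\mu_i^{k_i}\mu_j^{k_j}|.
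\end{equation}

(iii) Stable rank-2 bundles exist on $X$ if and only if $n=3$.
\end{theorem}
\begin{proof}
A bundle as in Proposition \ref{classification} (i) is not stable, so it
remains to examine $E_k$. Twist it as in Example \ref{model}. By Lemma
\ref{three}, a non-zero eigensection of weight $\omega$ has the form
$w=\sum g_is_i$. Take any $r$ with $g_r\neq0$. For $i\neq r$, the function
$g_i$ is zero or has the same weight as $g_rz_i^{k_i}/z_r^{k_r}$, so it is
divisible by $z_i$. Moreover, $s_r$ vanishes on the $z_r$-axis by
\eqref{cramer}. Hence $w$ vanishes on this axis. So $E_k$ has no line
subbundle, which proves (i) and the first assertion of (ii).

Since $g_r$ is a monomial, we also have $|\omega|\leq|\alpha_r|$. The largest
degree of a line bundle mapping non-trivially to $E_k$ is therefore attained
by one of the three summands in \eqref{euler}. Their degrees are
$d_i=-k_i\ln|\mu_i|$, and $\deg E_k=d_1+d_2+d_3$. So $E_k$ is stable if and
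only if the largest $d_i$ is less than the sum of the other two, which is
\eqref{inequality}. Taking $k_i=\lceil-R/\ln|\mu_i|\rceil$ with $R$ large
gives $d_i=R+O(1)$ for all $i$, and (iii) follows.

Finally, for any $l$, the cokernel of $L_{\mu_l^{k_l}}\to E_k$ is the
cokernel of
$(z_i^{k_i},z_j^{k_j}):\cO_X\to L_{\mu_i^{k_i}}\oplus L_{\mu_j^{k_j}}$. By the
Koszul resolution, this is $L_{\mu_i^{k_i}\mu_j^{k_j}}\otimes I_{k_ik_j}$.
Twisting gives \eqref{serre}, which cannot split because $I_{k_ik_j}$ is not
locally free.
\end{proof}

\begin{remark}
The uniqueness asserted in \cite[Proposition 4.5 (iii)]{Mo} also follows. Let
$E'$ be any vector bundle fitting into \eqref{serre}. After twisting to make
the determinant trivial, we get an eigensection $w$ with zero scheme
$z_i^{k_i}=z_j^{k_j}=0$, whose weight satisfies
$\omega^2=\mu_i^{k_i}\mu_j^{k_j}\mu_l^{-k_l}$. If there were a homogeneous
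frame $s,t$, the monomials $w\wedge s$ and $w\wedge t$ would cut out this
scheme. Their product, of weight $\omega^2$, would then be a constant
multiple of $z_i^{k_i}z_j^{k_j}$, contradicting $k_l>0$. So $E'$ is a twist of
some $E_{k'}$. As $w$ vanishes only on the $z_l$-axis, the proof above shows
that it is a constant multiple of $s_l$. Its zero scheme and weight give
$k'=k$, and the first term of \eqref{serre} fixes the twist.
\end{remark}

\begin{remark}\label{corrections}
Theorem \ref{main} departs from \cite[Theorem 4.11]{Mo} in two places. The
need for each change can be seen without the classification.

First, no condition is imposed there on $l$. Take $k=(1,1,N)$, with $N$ so
large that $d_3>d_1+d_2$. The presentation \eqref{serre} with $l=1$ satisfies
\eqref{inequality}, yet $L_{\mu_3^N}$ destabilises $E_k$.

Second, the stable bundles proposed there for $n\geq4$ are extensions $E'$ of
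$I_{k_ik_j}$ by $L_{\mu^m\mu_i^{-k_i}\mu_j^{-k_j}}$, where $0\neq m\in\N^n$
and $m_i=m_j=0$. No such sheaf is locally free. Indeed, put $H=H_i\cap H_j$.
If $E'$ were locally free, the surjection
\[ E'|_H\to I_{k_ik_j}\otimes\cO_H\cong
\bigl(L_{\mu_i^{-k_i}}\oplus L_{\mu_j^{-k_j}}\bigr)\big|_H \]
would be an isomorphism, and taking determinants would make $L_{\mu^m}|_H$
trivial. For $n=3$, when $H$ is an elliptic curve, this is no restriction.
For $n\geq4$, $H$ is a generic Hopf manifold of dimension at least two, and
it forces $m=0$.
\end{remark}

\end{document}
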